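\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}

\title[Primitive pseudo-finite permutation groups]{Primitive pseudo-finite permutation groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the primitive pseudo-finite permutation groups without nontrivial abelian normal subgroups, under no hypothesis of saturation, rank or tameness. Their orbital graphs have bounded diameter, so their primitivity depends only on their first-order theory. This fails for affine groups. We construct a superstable primitive pseudo-finite permutation group, acting on a set of $U$-rank $\omega$, whose saturated elementary extensions are imprimitive. This answers a question of Liebeck, Macpherson and Tent.
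\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A transitive permutation group $(G,X)$ is \emph{primitive} when its point stabilisers are maximal subgroups, and \emph{definably primitive} when they are maximal among definable subgroups. It is \emph{pseudo-finite} when it is infinite and elementarily equivalent, as a two-sorted structure, to an ultraproduct of finite permutation groups. Primitivity is the counterpart of simplicity for group actions, and the simple pseudo-finite groups were determined by Wilson \cite{Wilson}: they are the groups of Lie type over pseudo-finite fields. Part of the difficulty in Wilson's theorem is that simplicity is not a first-order property, so a small model of a theory might be simple even though the saturated models are not.

The corresponding problem for permutation groups has been treated under two additional hypotheses. Liebeck, Macpherson and Tent \cite{LMT} described the primitive pseudo-finite groups which are $\omega$-saturated, and asked whether a primitive pseudo-finite group can become imprimitive in an $\omega$-saturated model of its theory (see also \cite[Remark 3.7]{KR}). Karhum\"aki and Ramsey \cite{KR} studied groups of finite $SU$-rank. They proved that a definably primitive pseudo-finite group of finite $SU$-rank is primitive exactly when its point stabilisers are infinite. This rules out such examples in finite rank, and it allowed them to use \cite{LMT} to bound $SU(G)$ in terms of $SU(X)$.

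We remove both hypotheses for all groups outside the affine case. Call a permutation group \emph{non-affine} if it has no nontrivial abelian normal subgroup. The remaining terms in our main theorem are explained in Section~\ref{sec:prelim}.

\begin{thm}\label{th:main}
Let $(G,X)\equiv\prod(G_i,X_i)/\UU$ be a transitive non-affine pseudo-finite permutation group, with each $(G_i,X_i)$ finite. The following are equivalent.
\begin{enumerate}
\item $(G,X)$ is primitive.
\item The orbital graphs of $(G,X)$ have uniformly bounded diameter.
\item There is $k\geq1$ such that, modulo $\UU$, the group $G_i$ is primitive with socle $T_i^k$ for a simple group $T_i$, and one of the following holds.
\begin{enumerate}
\item The $T_i$ have bounded rank, and a point stabiliser in $T_i^k$ projects onto each factor.
\item $G_i\leq B_i\,\mathrm{wr}\,\Sym_k$ in the product action on $X_i=Y_i^k$, where the group $(B_i,Y_i)$ induced on one coordinate is primitive and almost simple with socle $T_i$. Moreover, either
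\begin{enumerate}
\item the $T_i$ have unbounded rank and $(B_i,Y_i)$ is a standard $t$-action for a fixed $t$; or
\item the $T_i$ have bounded rank, and their point stabilisers have unbounded order and are not subfield subgroups of unbounded degree.
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{thm}

The list in (3) is the non-affine part of the list in \cite{LMT}. What is new is that it accounts for every primitive model, saturated or not. For the action of $G\times G$ on a simple group $G$ one recovers Wilson's theorem. It also follows that the finite rank hypothesis of \cite{KR} holds automatically for non-affine primitive pseudo-finite groups without the strict order property (Corollary~\ref{cor:main}).

Our second theorem answers the question of Liebeck, Macpherson and Tent. It shows that `non-affine' cannot be dropped from the equivalence of (1) and (2), and that the primitivity criterion of \cite{KR} fails at the first infinite rank.

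\begin{thm}\label{th:example}
There is a primitive pseudo-finite permutation group $(G,X)$ such that every $\omega$-saturated model of its theory is imprimitive. One may take $G$ metabelian and $(G,X)$ superstable with $U(X)=\omega$.
\end{thm}

The proof of Theorem~\ref{th:main} uses the classification of finite simple groups, and has two main parts. First, if the socle has infinitely many factors, or factors of infinite rank, then $G$ has a non-definable normal subgroup consisting of elements of small support. We show that the transitivity of this subgroup is witnessed uniformly, which leaves only the standard actions. Second, in bounded rank we must exclude groups such as $\mathrm{P\Gamma L}_2(q^r)$ acting on the cosets of the normaliser of $\mathrm{PSL}_2(q)$, for large primes $r$. The danger is that in some model the field is generated over the subfield by the conjugates of any new element. To exclude this we prove that long products are uniformly definable in a finite field equipped with a Galois group of prime order, and then diagonalise.

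Macpherson has announced work in progress with Tent on primitive pseudo-finite groups, using methods analogous to Wilson's \cite{Talks}. We know that work only from its announcements, and it may overlap with ours. The sources of individual ideas are given where they are used.

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:socle} reduces Theorem~\ref{th:main} to almost simple groups, and Section~\ref{sec:fields} contains the results on fields. The proof is completed in Section~\ref{sec:as}. Theorem~\ref{th:example} is proved in Section~\ref{sec:affine}. We do not classify the affine groups; see Question~\ref{q:affine}.

\section{Preliminaries}\label{sec:prelim}

Definable means interpretable with parameters, and simple groups are non-abelian.

\subsection{Ultraproducts and orbital graphs}
Replacing the ultraproduct by an ultrapower of itself, we always assume that
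$$(G,X)\preceq(G^*,X^*)=\prod(G_i,X_i)/\UU .$$
If $Y$ is definable over $G$, then $Y$, $Y^*$ and $Y_i$ denote its points in $G$, $G^*$ and $G_i$. Statements about the $Y_i$ are meant modulo $\UU$, and we often omit the index $i$. An \emph{internal} set is an ultraproduct of sets. Its size is a nonstandard integer, and \emph{finite} always means standard finite.

Definable primitivity is expressed by a set of sentences, so it passes to $G^*$. When applying it we may therefore use parameters from $G^*$. When applying primitivity of $G$ we must use parameters from $G$. We obtain these from the fact that a first-order condition over $G$ which can be satisfied in the $G_i$ can be satisfied in $G$.

An \emph{orbital graph} has vertex set $X$, and its edge set is one $G$-orbit of $2$-element subsets. By Higman's criterion, a transitive group is primitive exactly when all its orbital graphs are connected. As $(G^*,X^*)$ is $\omega$-saturated, this gives the following.

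\begin{fact}[\cite{LMT}]\label{f:diam}
$(G^*,X^*)$ is primitive if and only if the orbital graphs of $(G,X)$ have uniformly bounded diameter. In that case $(G,X)$ and almost all $(G_i,X_i)$ are primitive.
\end{fact}

\subsection{Finite simple groups}
The \emph{rank} of a finite simple group is its Lie rank, or $n$ in the case of $\Alt_n$.

\begin{fact}\label{f:simple}
Let $T$ be a finite simple group.
\begin{enumerate}
\item $T$ is $2$-generated, $\Out(T)$ is soluble of derived length at most $3$ (see \cite{GLS}), and every element of $T$ is a commutator \cite{LOST}.
\item (Hartley \cite{Hartley}) If $T$ has an automorphism of order $a$ with $b$ fixed points, then $|T|$ is bounded in terms of $a$ and $b$.
\end{enumerate}
\end{fact}

We also use \emph{Scott's lemma}. Suppose that a subgroup of a finite product of simple groups, possibly infinite, projects onto each factor. Then the factors are partitioned into \emph{blocks} so that the subgroup is a direct product of full diagonal subgroups, one for each block.

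Put $\kappa(T)=n$ if $T=\Alt_n$, and $\kappa(T)=q^n$ if $T$ is classical of dimension $n$ over $\FF_q$. For a matrix $u$, let $\nu(u)$ be the least value of $\rk(u-\lambda)$ over scalars $\lambda$.

\begin{fact}[Liebeck--Shalev \cite{LS}, Schneider--Thom {\cite[Section 3]{ST}}]\label{f:cover}
There is an absolute constant $c$ such that $s$ is a product of at most $c$ conjugates of $u$ in each of the following cases.
\begin{enumerate}
\item $s,u\in\Alt_n$ with $n\geq5$, and $|\supp(s)|\leq2|\supp(u)|$.
\item $s,u$ lie in a quasisimple classical group of dimension $n$, and either $\nu(u)\geq n/10$ or $\rk(s-1)\leq\rk(u-1)\leq n/2$.
\end{enumerate}
Moreover, for each $a$ there is $b$ such that, in an alternating or classical simple group $T$, at most $\kappa(T)^b$ elements $u$ satisfy $|u^T|\leq\kappa(T)^a$.
\end{fact}

A primitive action of an almost simple group is \emph{standard} if it is of one of three kinds:
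\begin{itemize}
\item the socle is $\Alt_n$, acting on subsets or partitions of $\{1,\dots,n\}$;
\item the socle is classical, acting on an orbit of subspaces, or of pairs of subspaces of complementary dimensions, of its natural module;
\item the socle is $\mathrm{Sp}_n(q)$ with $q$ even, acting on the cosets of $\mathrm{O}^\pm_n(q)$.
\end{itemize}
It is a \emph{standard $t$-action} if it is on $t$-subsets, or the subspaces have dimension or codimension $t$, or it is of the third kind and $t=1$.

\begin{fact}\label{f:standard}\leavevmode
\begin{enumerate}
\item (\cite{BLS}) A finite primitive almost simple group $(B,Y)$ which is not standard has a base of size at most $7$. In particular $|B|\leq|Y|^7$.
\item (\cite{LMT}) For fixed $t$, the orbital graphs of standard $t$-actions have uniformly bounded diameter.
\end{enumerate}
\end{fact}

\subsection{Groups of bounded rank}
Write a large finite simple group of a fixed Lie type as $T=O^{p'}(\GG^\sigma)$. Here $\GG$ is a simple algebraic group of adjoint type over $\overline{\FF}_p$, and $\sigma$ is a Steinberg endomorphism. After conjugation $\sigma$ is in standard form, that is, a product of field and graph maps. We view $\GG$ inside $\GL_d$ using a Chevalley basis of its Lie algebra. Let $E$ be the least field with $\GG^\sigma\leq\GL_d(E)$.

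\begin{fact}[{\cite[Chapter 2]{GLS}}]\label{f:lie}\leavevmode
\begin{enumerate}
\item $N_\GG(T)=\GG^\sigma$, and $|\GG^\sigma:T|$ is bounded in terms of the rank. The group $\GG^\sigma\rtimes\Aut(E)$ is normal of index at most $6$ in $\Aut(T)$.
\item Each automorphism of $T$ extends to a product of inner, field and graph maps of $\GG$. If such a product centralises $T$, then it is a power of $\sigma$.
\item Every element of $E$ is a matrix entry of some element of $T$.
\end{enumerate}
\end{fact}

For (3), note that the coordinate of a unipotent element at a simple root is, up to sign, one of its matrix entries. For a suitable simple root this coordinate takes all values in $E$ on a Sylow $p$-subgroup of $T$.

We call $R\leq T$ a \emph{subfield subgroup of degree $m$} if
$$O^{p'}(\GG^{\sigma_0})\leq R\leq\GG^{\sigma_0}$$
for a Steinberg endomorphism $\sigma_0$ with $\sigma_0^m=\sigma$. We may then assume that $\sigma_0$ is also in standard form.

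Now let $T^*$ be an infinite ultraproduct of simple groups of fixed Lie type. It is Zariski dense in $\GG(\mathbb K)$, where $\mathbb K=\prod\overline{\FF}_{p_i}/\UU$. By Fact~\ref{f:lie}(2), its internal automorphisms extend to automorphisms of the abstract group $\GG(\mathbb K)$ which are Zariski homeomorphisms.

\begin{fact}\label{f:model}\leavevmode
\begin{enumerate}
\item (Larsen--Pink \cite[Theorem 0.5]{LP}, with Fact~\ref{f:lie}) A Zariski dense internal subgroup of $T^*$ is an ultraproduct of subfield subgroups. In particular it has finite index in its normaliser.
\item (\cite{Wilson,Ryten}) $T^*$ is simple. The field $E^*$ and the embedding $T^*\to\GL_d(E^*)$ are definable in the group $T^*$.
\item (\cite{Ryten}) Let $\Gamma$ be a finite group of internal automorphisms of $T^*$ which are products of field and graph maps. Every structure definable in $(T^*,\Gamma)$ is supersimple of finite $SU$-rank.
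\end{enumerate}
\end{fact}

For (3), observe that $E^*$ is a finite extension of the fixed field of $\Gamma\cap\Aut(E^*)$. Hence $(T^*,\Gamma)$ is definable in that pseudo-finite field, expanded by a square root of Frobenius if an exceptional graph map is involved. These structures have finite $D$-rank, and this passes to structures definable in them.

Suppose that $A$ is a definable group of automorphisms of $T$, and put $A_0=A\cap(\GG^\sigma\rtimes\Aut(E))$. An element of $A$ lies in $A_0$ exactly when its product with some element of $\GG^\sigma$ acts entry by entry through an automorphism of $E$. So $A_0$ and its semilinear action on $E^d$ are definable; compare \cite[Lemma 2.13]{KR}.

Finally we need a case of the Indecomposability Theorem.

\begin{fact}[{\cite[Theorem 5.4.5]{Wagner}}]\label{f:indec}
In a supersimple group of finite $SU$-rank, let $R\leq S$ be subgroups with $R$ definable. Then $S$ has a definable normal subgroup $N$ such that $RN/N$ is finite.
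\end{fact}

\section{Primitivity and the socle}\label{sec:socle}

In this section $(G,X)$ is non-affine, pseudo-finite and definably primitive, and $H$ is a point stabiliser. Being non-affine means that no nontrivial element commutes with all its conjugates. So the $G_i$ are non-affine, and the socle $M_i$ of $G_i$ is a product of simple groups with $C_{G_i}(M_i)=1$. We call these simple groups the \emph{factors}.

\subsection{The factors}
The following is a special case of a theorem of Wilson \cite{WilsonComp}.

\begin{lem}\label{l:factors}
The set of factors, the socle, and its projections onto the factors are uniformly definable in the $G_i$ without parameters.
\end{lem}

\begin{proof}
For $a,b\in G_i$ let $S_{a,b}$ be the set of values of the third derived word on $C_{G_i}(C_{G_i}(a,b))$. If $a,b$ generate a factor $T$, this double centraliser contains $T$ and centralises the other factors, so it embeds in $\Aut(T)$. Then $S_{a,b}=T$ by Fact~\ref{f:simple}(1).

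Consider those $S_{a,b}$ which are nontrivial subgroups commuting with all their other conjugates. Each is subnormal, and so contains a factor. The factors are therefore the minimal sets of this kind. Finally, $m\in M_i$ if and only if for each factor $T$ there is $m_T\in T$ such that $mm_T^{-1}$ centralises $T$. In that case $m_T$ is the projection of $m$.
\end{proof}

Let $M$ be the resulting definable subgroup of $G$, and put $L=M\cap H$. The \emph{support} of $m\in M$ is the set of factors $T$ with $m_T\neq1$. The minimal normal subgroups of $G_i$ are uniformly definable, so they are all transitive. Two distinct ones commute, and hence each is the centraliser of the other. Thus there are at most two. If $N$ is one of them then $G=HN$, so $H$ permutes the factors of $N$ transitively.

\begin{lem}\label{l:finite}
If $(G,X)$ is primitive, then there are finitely many factors.
\end{lem}

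\begin{proof}
Let $N$ be the subgroup of $G$ given by one orbit $I$ of factors. Its elements of finite support form a nontrivial normal subgroup of $G$, which is transitive. So every $m\in N$ agrees with some $l\in N\cap H$ in all but finitely many coordinates.

Suppose that the projections of $N\cap H$ to the factors are proper. Choose $m\in N$ whose coordinate at each factor lies outside the corresponding projection; this is a first-order condition. Then $m$ and $l$ differ everywhere, so $I$ is finite.

Otherwise Scott's lemma partitions $I$ into blocks. The partition is definable, since two factors lie in the same block exactly when the same elements of $N\cap H$ are trivial at both. The blocks are permuted transitively by $H$, and they are not singletons because $N\not\leq H$. The support of every element of $N\cap H$ is a union of blocks.

In $G_i$, the stabiliser in $H_i$ of a block $\Delta$ is transitive on $\Delta$, so it contains an element $h$ with no fixed point in $\Delta$. A subset $J\subseteq\Delta$ which is maximal subject to $J\cap J^h=\emptyset$ satisfies $\Delta=J\cup J^h\cup J^{h^{-1}}$. We may therefore choose $m\in N$ such that, for every block $\Delta$, the set $J=\supp(m)\cap\Delta$ satisfies these two equations for some $h\in H$ stabilising $\Delta$. Then $J$ and $\Delta\setminus J$ are nonempty, and they are infinite if $\Delta$ is. But $\supp(m)$ differs from a union of blocks by a finite set. So there are finitely many blocks, and each is finite.
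\end{proof}

\subsection{Small elements}
Let $T$ be a group definable over $G$ such that the $T_i$ are simple of unbounded rank, and let $\kappa$ be the nonstandard integer given by the $\kappa(T_i)$. Call $u\in T^*$ \emph{small} if its conjugacy class has size at most a finite power of $\kappa$. The small elements of $T$ form a subgroup $T_{\mathrm{sm}}$, which is respected by definable isomorphisms.

\begin{lem}\label{l:small}\leavevmode
\begin{enumerate}
\item $1\neq T_{\mathrm{sm}}\neq T$.
\item If $R\leq T$ is definable and $T=RT_{\mathrm{sm}}$, then $|T^*:R^*|$ is at most a finite power of $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $s\to u$ if every commutator $[s,g]$ is a product of at most $2c$ conjugates of $u^{\pm1}$. Counting commutators shows that $s\to u$ implies $|s^T|\leq|u^T|^{6c}$.

We claim that for all $s,u\in T_i$ we have $s\to u$ or $u\to s$. In $\Alt_n$ this follows from Fact~\ref{f:cover}(1) by comparing supports. In the classical case, lift $s,u$ to matrices and assume that $\nu(s)\leq\nu(u)$. By Fact~\ref{f:cover}(2) we may assume that $0<\nu(u)<n/10$. Then the natural module has a $u$-invariant decomposition $W\oplus W'$, orthogonal if there is a form, with $\dim W\leq2\nu(u)$ and $u$ scalar on $W'$. Conjugating $W$ to a summand of $W'$, we find $h$ with $\rk([u,h]-1)=2\nu(u)$. Since $\rk([s,g]-1)\leq2\nu(s)$ for all $g$, Fact~\ref{f:cover}(2) gives $s\to u$.

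Write $s\rightsquigarrow u$ if $s\to v\to u$ for some $v$. Every nonempty $Z\subseteq T_i$ has a \emph{top} element $u\in Z$, meaning that $s\rightsquigarrow u$ for all $s\in Z$. This is Landau's argument for tournaments. Take $u$ with the most $\to$-predecessors in $Z$. If $s\not\rightsquigarrow u$, then every predecessor of $u$ is a predecessor of $s$, and $s$ itself is a further one, which is impossible. Dually, $Z$ has a \emph{bottom} element. If $Z$ is definable over $G$, top and bottom elements can be found in $T$.

(1) The $3$-cycles or long root elements of $T^*$ are small, so a bottom element of $T\setminus\{1\}$ is small. By the last part of Fact~\ref{f:cover}, a top element of $T$ is not small.

(2) Let $Z$ be the definable set of those $u$ which are bottom elements of their own coset $Ru$. Then $Z^*$ meets every coset of $R^*$. Let $u\in T$ be a top element of $Z$. By hypothesis $Ru$ contains a small element, so $u$ is small. Hence a single finite power of $\kappa$ bounds the class sizes of all elements of $Z^*$. Now apply the last part of Fact~\ref{f:cover}.
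\end{proof}

\subsection{Reduction to almost simple groups}
Assume from now on that there are finitely many factors $T=T^{(1)},\dots,T^{(k)}$. If $G_i$ has two minimal normal subgroups then $L$ projects onto both, since each is transitive. Otherwise $H$ is transitive on the factors. So the factors are isomorphic and infinite, and there are two possibilities. In the \emph{diagonal case} $L$ projects onto every factor. In the \emph{product case} it projects onto none, and $H$ is transitive on the factors.

Since $G=HM$, the subgroups between $H$ and $G$ correspond to the $H$-invariant subgroups between $L$ and $M$. The same holds in $G^*$.

\begin{prop}\label{p:diagonal}
Suppose that we are in the diagonal case. If $(G,X)$ is primitive, then the $T_i$ have bounded rank. If the $T_i$ have bounded rank, then $(G^*,X^*)$ is primitive.
\end{prop}

\begin{proof}
As before, no block of $L$ is a singleton. Suppose that $(G,X)$ is primitive and the rank is unbounded. By Lemma~\ref{l:small}(1), $\prod_jT^{(j)}_{\mathrm{sm}}$ is a nontrivial normal subgroup of $G$, so its product with $L$ is $M$. Apply this to $(u,1,\dots,1)$ with $u\in T\setminus T_{\mathrm{sm}}$. We obtain an element of $L$ whose first coordinate is the only one that is not small. This is impossible, because the coordinates in a block correspond under definable isomorphisms.

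Now suppose that the rank is bounded, so that $T^*$ is simple. By Scott's lemma, a subgroup between $L^*$ and $M^*$ is obtained from $L^*$ by refining the partition into blocks. It is therefore definable, and definable primitivity applies.
\end{proof}

In the product case, let $A$ be the group of automorphisms of $T$ induced by $N_H(T)$, and let $R$ be the projection of $L$ to $T$. We identify $T$ with its group of inner automorphisms.

\begin{prop}\label{p:product}
Suppose that we are in the product case.
\begin{enumerate}
\item $L$ is the product of its projections, $R=A\cap T$, and no definable $A$-invariant subgroup lies strictly between $R$ and $T$. Thus $G\leq TA\,\mathrm{wr}\,\Sym_k$ in the product action on $(T/R)^k$.
\item If $(G,X)$ is primitive, then $R$ is a maximal $A$-invariant subgroup of $T$.
\item If $R\neq1$ and $R^*$ is a maximal $A^*$-invariant subgroup of $T^*$, then $(G^*,X^*)$ is primitive.
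\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be $A$-invariant with $R\leq S<T$. It has exactly one $H$-conjugate in each factor. The product of these is a proper $H$-invariant subgroup of $M$ containing $L$. It equals $L$ if $S$ is definable or if $(G,X)$ is primitive. This proves (2), and also (1) apart from the equality $R=A\cap T$.

If that equality fails, then $T\leq A$. So $R$ is a proper definable normal subgroup of $T$, and $L=1$. Then $H_i$ embeds in $\Out(T_i)\,\mathrm{wr}\,\Sym_k$. This group is soluble-by-bounded and cannot have $T_i$ as a section.

For (3), let $L^*<S\leq M^*$ with $S$ invariant under $H^*$. The projection of $S$ to $T^*$ is $A^*$-invariant and larger than $R^*$, so it is $T^*$. Hence $S\cap T^*$ is normal in $T^*$. It is also $A^*$-invariant and contains $R^*$, which is not normal. So $T^*\leq S$ and $S=M^*$.
\end{proof}

\section{Generation of pseudo-finite fields}\label{sec:fields}

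\begin{lem}\label{l:fg}
A pseudo-finite field $E$ is not finitely generated. Nor is it finitely generated over a subfield over which it has infinite degree.
\end{lem}

\begin{proof}
Otherwise $E$ is a number field or a function field, and has two inequivalent discrete valuations. Weak approximation then gives $|E^\times:(E^\times)^2|\geq4$. In a finite field this index is at most $2$.
\end{proof}

We need a similar statement when the generators come with infinitely many conjugates.

\begin{prop}\label{p:field}
Let $(E,\Phi,\Psi)$ be a pseudo-finite structure in which $E$ is a field, $\Phi$ is a group of automorphisms of $E$, and $\Psi\leq\Phi$ is infinite. Suppose that all nontrivial elements of $\Psi$ have the same fixed field $K$. Then $K(a^\Phi)\neq E$ for every finite tuple $a$ from $E$.
\end{prop}

Here $a^\Phi$ is the set of $\Phi$-conjugates of the entries of $a$. For the proof we work in finite structures $(E,\Phi,\Psi)$ of characteristic $p$, where $|\Phi|=n$ and $|\Psi|=r$ is a large prime. Write $[m]=\{0,\dots,m-1\}$.

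For the rest of this section, \emph{definable} means defined by a formula independent of the finite structure. The formula may use auxiliary parameters, but each of these is only required to satisfy a first-order condition. So a definable relation which does not depend on the auxiliary choices is definable without them. A \emph{family} is a definable map on an initial segment of $[r]^b$ for some fixed $b$, possibly depending on further variables.

\begin{lem}\label{l:products}
In these finite structures the following hold.
\begin{enumerate}
\item One can quantify over subsets of $\Phi$, over functions $[r]\to K$, and over sequences of length at most $\sqrt r$ in $\Phi$.
\item The sum of a family in $E$ is definable.
\item The product of a family of at most $r$ elements of $E$ is definable.
\end{enumerate}
\end{lem}

Zou \cite{Zou} interpreted arithmetic in related pseudo-finite difference fields. The difficulty in (3) is that there is no room to code the sequence of partial products. We get around this with Lagrange resolvents, which Lenstra \cite{Lenstra} used in a similar way to compute with finite fields.

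\begin{proof}
\emph{Step 1: arithmetic.} Choose a generator $\varphi$ of $\Phi$, that is, an element with fixed field $E^\Phi$. The image of $\varphi-1$ is the kernel of the trace $E\to E^\Phi$, so a nonzero multiple $\tau$ of the trace is definable. By the normal basis theorem we may choose $e\in E$ so that $y\mapsto(\tau(ye^\chi))_{\chi\in\Phi}$ is injective. This map is then onto the set of functions $\Phi\to E^\Phi$. So we can quantify over subsets of $\Phi$. In the same way we can quantify over functions $\Psi\to K$, and the coordinates of an element of $E$ in a $K$-basis indexed by $\Psi$ are definable.

Identify $\Phi$ with $[n]$ using $\varphi$. With quantifiers over subsets we define the order, addition and divisibility on $[n]$. As usual, $\mathrm{lcm}(j,j+1)=j^2+j$ then gives squaring and multiplication of small numbers, and general multiplication follows by splitting into digits. Writing elements of $[n]$ in base $\lfloor\sqrt n\rfloor$, we code a sequence of length at most $\sqrt n$ by three subsets of $[n]$. Finally put $\psi=\varphi^{n/r}$, and identify $\Psi$ with $[r]$ using $\psi$. This proves (1).

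\emph{Step 2: sums and products in $K$.} The partial sums or products of a family of at most $r$ elements of $K$ form a function on $[r]$. So the total sum and product are definable. Iterating $b$ times handles families indexed by $[r]^b$. Working coordinatewise, we obtain (2).

\emph{Step 3: products of polynomials.} Consider a family of polynomials in $K[w]$, given by their coefficients, whose degrees have sum less than $N=r^b$. We show that the coefficients of the product $f$ are definable.

Suppose first that $|K|>N+1$. Choose $\omega\in K^\times$ of order greater than $N$. The values $f(\omega^j)$ for $j<N$ are definable by Step 2. Put $P=\prod_{j<N}(w-\omega^j)$. By the Gaussian binomial theorem, the coefficient of $w^{N-j}$ in $P$ is
$$(-1)^j\omega^{j(j-1)/2}\prod_{s<j}\frac{1-\omega^{N-s}}{1-\omega^{s+1}},$$
which is definable. The coefficients of $P/(w-\omega^j)$ are sums of these coefficients multiplied by powers of $\omega^j$. Lagrange interpolation now defines the coefficients of $f$.

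If $|K|\leq N+1$, use an extension $K'$ of degree $O(\log r)$ with $|K'|>N+1$. We present $K'$ as polynomials modulo a chosen irreducible polynomial. A sequence of at most $\sqrt r$ elements of $K'$ is coded by one function $[r]\to K$. So Step 2, and then the argument just given, apply to $K'$.

Polynomials in two variables reduce to this case by substituting a high power of one variable for the other.

\emph{Step 4: proof of (3) when $r\neq p$.} Choose an irreducible factor $g\neq z-1$ of $z^r-1$ over $K$, and let $\tilde K=K[z]/(g)=K(\zeta)$. We can quantify over $\tilde K$. Sums and products of families in $\tilde K$ are definable: compute in $K[z]$ by Steps 2 and 3, reduce modulo $z^r-1$, and quantify over the quotient on division by $g$.

Since $\deg g$ is prime to $r$, the ring $\tilde E=E[z]/(g)$ is a field, and it is Galois over $\tilde K$ with group $\Psi$. We represent elements of $\tilde E$ by their families of coefficients in $E$. By (2), sums of families and products of two elements are definable in this representation, and so is equality.

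Choose $e$ generating a normal basis of $E$ over $K$, and put
$$x_m=\sum_{j<r}\zeta^{-mj}e^{\psi^j}.$$
Then $x_m\neq0$ and $x_m^\psi=\zeta^mx_m$. So there is a unique $J_m\in\tilde K$ with $x_1x_m=J_mx_{m+1}$, and $J_m$ is definable. With $x=x_1$ we have
$$x^m=J_1\cdots J_{m-1}\,x_m\qquad(m\geq1).$$
Thus the powers $x^m$ for $m\leq r^2$ form a definable family. Each $y\in E$ equals $f_y(x)$ for a unique $f_y=\sum_{m<r}b_mw^m\in\tilde K[w]$. Its coefficients are defined by the equations
$$b_mx^m=r^{-1}\sum_{j<r}\zeta^{-mj}y^{\psi^j}.$$
Given a family $(y_s)$ of at most $r$ elements, the polynomial $f=\prod_sf_{y_s}$ is definable by Step 3 and has degree less than $r^2$. Hence $\prod_sy_s=f(x)$ is definable.

\emph{Step 5: proof of (3) when $r=p$.} Choose $x\in E$ with $x^\psi=x+1$, and put $\gamma=x^p-x\in K$. The map $j\mapsto x^{\psi^j}-x$ enumerates $\FF_p$. Interpolation over $\FF_p$ gives
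$$x^m=-\gamma\sum_{t\in\FF_p}\frac{t^m}{x-t}\qquad(0\leq m<p).$$
The same applies to $x^p=x+\gamma$ in place of $x$. So the powers $x^m$ for $m<p^2$ form a definable family. The coefficients of $f_y\in K[w]$ form the unique function $m\mapsto b_m$ on $[r]$ with $y=\sum b_mx^m$. We finish as in Step 4.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:field}]
The hypothesis on fixed fields says that $\Psi$ has prime order $r$ in the approximating finite structures, and $r\to\infty$. In such a structure put $\ell=\lfloor r^{1/5}\rfloor$. For a tuple $a$ of the given length, let $D(a)$ be the set of quotients of two sums of the form
$$\sum_{j<\ell}c_j\prod_{s<\ell}y_{j,s},\qquad c_j\in K,\quad y_{j,s}\in a^\Phi\cup\{1\}.$$
By Lemma~\ref{l:products}, the relation $y\in D(a)$ is defined by a single formula without auxiliary parameters. Since $n\leq r\log_2|K|$, for large $r$ we have
$$|D(a)|\leq|K|^{2\ell}(n|a|+1)^{2\ell^2}\leq|K|^{O(\ell^2\log r)}<|K|^r.$$
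So this formula defines a proper subset of the pseudo-finite field $E$, for every $a$. As $\ell\to\infty$, that subset contains every quotient of two finite sums of finite products as above. It therefore contains $K(a^\Phi)$.
\end{proof}

\section{Almost simple groups}\label{sec:as}

Let $T$, $A$ and $R=A\cap T$ be as in Proposition~\ref{p:product}. Part (1) of that proposition is expressed by a set of sentences, so
\begin{equation}\tag{$*$}
\text{no definable $A^*$-invariant subgroup lies strictly between $R^*$ and $T^*$.}
\end{equation}
Neither $(*)$ nor the primitivity of $(G,X)$ tells us in advance that the finite groups $(T_iA_i,T_i/R_i)$ are primitive.

\subsection{Unbounded rank}

\begin{lem}\label{l:subspace}
Fix $t$. The stabilisers of $t$-subsets in $\Alt_n$ are uniformly definable with parameters. So are the stabilisers of subspaces of dimension or codimension $t$ in the classical simple groups.
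\end{lem}

\begin{proof}
Let $\Omega$ be a quasisimple classical group with natural module of large dimension, and let $U$ be the given subspace. For a nondegenerate subspace $W$, write $\Omega(W)$ for the classical subgroup acting on $W$ and trivially on $W^\perp$. In the linear case $W^\perp$ denotes a chosen complement. Choose $W$ of sufficiently large bounded dimension with $U\leq W$ or $U\geq W^\perp$. Then $D=\Omega(W^\perp)$ stabilises $U$.

There is $W_1\geq W$ of bounded dimension such that $\Omega=D\,\Omega(W_1)\,D$. Indeed, take $W_1\cap W^\perp$ large enough to contain every isometry type of subspace of dimension at most $\dim W$, with room to spare. Given $g\in\Omega$, Witt's theorem provides $h\in D$ with $Wgh\leq W_1$. It then provides an element of $\Omega(W_1)$ agreeing with $gh$ on $W$. The spare room allows determinants and spinor norms to be corrected. In the linear case one moves vectors and covectors simultaneously. It follows that
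$$\Omega_U=D\,\Omega(W_1)_U\,D.$$

Now pass to the simple quotient. The images of $D$ and $\Omega(W_1)$ are the derived subgroups of the centralisers of the $2$-generated groups $\Omega(W)$ and $\Omega(W_1^\perp)$. They have bounded commutator width by Fact~\ref{f:cover}(2), so they are uniformly definable. Finally $\Omega(W_1)_U$ is a subspace stabiliser in a group of bounded rank, and it is uniformly definable by Fact~\ref{f:model}(2).

For $\Alt_n$ the same argument applies with bounded subsets $W\subseteq W_1$ of $\{1,\dots,n\}$, where $W$ contains the given $t$-subset.
\end{proof}

\begin{prop}\label{p:unbounded}
Suppose that the $T_i$ have unbounded rank and that $R$ is a maximal $A$-invariant subgroup of $T$. Then $(T_iA_i,T_i/R_i)$ is a standard $t$-action for some fixed $t$.
\end{prop}

\begin{proof}
The core of $R$ in $T$ is definable, hence trivial. By Lemma~\ref{l:small}(1), the $A$-invariant subgroup $RT_{\mathrm{sm}}$ is therefore larger than $R$, so it equals $T$. By Lemma~\ref{l:small}(2), $|T_i:R_i|\leq\kappa(T_i)^b$ for a fixed $b$.

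Let $P_i$ be a maximal subgroup of $T_iA_i$ containing $A_i$. It does not contain $T_i$, and its index is at most $\kappa(T_i)^b$. Since $|T_i|$ exceeds every fixed power of $\kappa(T_i)$, the action on the cosets of $P_i$ is standard by Fact~\ref{f:standard}(1). The bound on the index excludes partitions, and shows that this is a standard $t$-action with $t$ bounded. We show that $P_i\cap T_i=R_i$, which gives $P_i=A_i$. By $(*)$ it suffices to prove that $P_i\cap T_i$ is uniformly definable.

Lemma~\ref{l:subspace} does this unless $T_i=\mathrm{Sp}_n(q)$ and $P_i\cap T_i=\mathrm O_n^\pm(q)$. In that case put $\Omega=\Omega_n^\pm(q)$. If $\Omega\leq R_i$, then $P_i\cap T_i$ is a union of at most two cosets of $R_i$, and we are done. Otherwise $A_i$ is a proper subgroup of the almost simple group $\Omega A_i$, of index at most $\kappa(T_i)^b$. Applying the previous paragraph to this group, we find that $A_i$ stabilises a nonzero subspace of bounded dimension. By Lemma~\ref{l:subspace} and $(*)$, $R_i$ is the full stabiliser of this subspace in $T_i$. That stabiliser contains the symplectic group of a large nondegenerate subspace, so it is not contained in $\mathrm O_n^\pm(q)$. This is a contradiction.
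\end{proof}

\subsection{Bounded rank}
The next proposition is essentially in \cite{LMT} when the finite groups are known to be primitive. We give a proof which uses only $(*)$.

\begin{prop}\label{p:sufficient}
Suppose that the $T_i$ have bounded rank, that $R$ is infinite, and that the $R_i$ are not subfield subgroups of unbounded degree. Then $R^*$ is definable in $(T^*,\Gamma)$ for some $\Gamma$ as in Fact~\ref{f:model}(3). Moreover $R^*$ is a maximal $A^*$-invariant subgroup of $T^*$.
\end{prop}

\begin{proof}
The intersection of $T^*$ with a closed subgroup of $\GG(\mathbb K)$ is cut out by polynomials over $E^*$. It is therefore definable in the group $T^*$. Let $Z$ be the Zariski closure of $R^*$, which is $A^*$-invariant. If $Z$ is proper, then $R^*=Z\cap T^*$ by $(*)$. Otherwise Fact~\ref{f:model}(1) shows that $R^*$ is a subfield subgroup. Its degree is finite, so it is definable once $\sigma_0$ is named. This proves the first claim. In particular $(T^*,R^*)$ is supersimple of finite $SU$-rank.

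Let $R^*<S\leq T^*$ with $S$ invariant under $A^*$. The $S$-conjugates of the identity component $Z^\circ$ generate a nontrivial closed connected subgroup $W$, which is $A^*$-invariant. Its normaliser in $T^*$ is definable, is $A^*$-invariant and contains $S$. So this normaliser is $T^*$, and $W=\GG(\mathbb K)$.

By Fact~\ref{f:indec}, $S$ has a definable normal subgroup $N$ with $R^*N/N$ finite. The closure of $N$ contains $W$, so $N$ is Zariski dense. By Fact~\ref{f:model}(1), $S/N$ is finite. Hence $S$ is definable, and $S=T^*$ by $(*)$.
\end{proof}

\begin{prop}\label{p:necessary}
Suppose that the $T_i$ have bounded rank and that $R$ is a maximal $A$-invariant subgroup of $T$. Then $R$ is infinite, and the $R_i$ are not subfield subgroups of unbounded degree.
\end{prop}

\begin{proof}
Suppose not. Then $|T^*|$ exceeds every finite power of $|R^*|$. Put $A_0=A\cap(\GG^\sigma\rtimes\Aut(E))$. In the subfield case take $\sigma_0$ in standard form, put $R_0=O^{p'}(\GG^{\sigma_0})$, and let $E_1\subseteq E$ be the field associated with $\sigma_0$. Then $[E:E_1]$ is unbounded.

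Working in the finite groups, we define a cyclic normal subgroup $C$ of $A$ which centralises $R$.
\begin{itemize}
\item In the subfield case let $C=C_A(R)$. By Fact~\ref{f:lie}(2), $C\leq\langle\sigma_0\rangle$.
\item If $R$ and $A$ are both bounded, let $C=1$.
\item If $R$ is bounded and $A$ is not, then $A\cap\GG^\sigma$ is bounded and $A_0$ is cyclic modulo this subgroup. So $A$ has a cyclic subgroup of bounded index. Let $C$ be the intersection of its core with $C_A(R)$.
\end{itemize}

\emph{Case 1: $C=1$.} We claim that there is $g\in T\setminus R$ whose $A$-orbit is a union of boundedly many $R$-orbits. This is clear if $A$ is bounded, so consider the subfield case.

The group $A_0$ normalises $R_0$, so $A_0\leq\GG^{\sigma_0}\rtimes\Aut(E)$ by Fact~\ref{f:lie}(1). Put $\Phi=A\cap\Aut(E)$. Then $\Phi R$ has bounded index in $A$. An element of $\Phi$ which fixes $E_1$ pointwise lies in $C$, so $\Phi$ acts faithfully on $E_1$. Hence $[E^\Phi:E_1^\Phi]=[E:E_1]$ is unbounded.

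Now $C_R(\Phi)\leq\GL_d(E_1^\Phi)$, whereas
$$|C_T(\Phi)|\geq\tfrac12\bigl(|E^\Phi|^{1/3}-1\bigr).$$
Indeed, for a Suzuki or Ree group, $C_T(\Phi)$ contains the group of the same type over $E^\Phi$. In the other cases $T$ is defined over a field $\FF_q$ with $[E:\FF_q]\leq3$, and $C_T(\Phi)$ contains $\alpha^\vee(\lambda)$ for the highest root $\alpha$ and all nonzero $\lambda\in E^\Phi\cap\FF_q$. So there is $g\in C_T(\Phi)\setminus R$. Its $\Phi R$-orbit is $g^R$, and $R$ is normal in $A$. The claim follows.

The claim is first-order, so we may take $g$ in $T$ itself. By maximality $T=\langle R,g^A\rangle$. Thus $T$ is generated by $R$ and finitely many further elements.

We may also find parameters in $G$ defining a field $E$ and an embedding $T\to\GL_d(E)$ such that every element of $E$ is an entry of an element of $T$. In the subfield case we further require that the entries of elements of $R$ form a subfield $E_1$. These are first-order conditions, and they can be met by Facts~\ref{f:lie}(3) and~\ref{f:model}(2). If $R$ is finite, it follows that $E$ is finitely generated. In the subfield case $E$ is finitely generated over $E_1$. Its degree is infinite for any such choice of parameters, because $|E_1^*|\leq d^2|R^*|$ and $|T^*|\leq|E^*|^{d^2}$. Both conclusions contradict Lemma~\ref{l:fg}.

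\emph{Case 2: $C\neq1$.} Let $1\neq\psi\in C^*$. The internal cyclic group generated by $\psi$ is normal in $A^*$. So $C_{T^*}(\psi)$ is a proper definable $A^*$-invariant subgroup containing $R^*$, and it equals $R^*$ by $(*)$. It follows that $\psi$ has infinite order. If $R$ is finite, this is Fact~\ref{f:simple}(2). In the subfield case of degree $m$, an element of $\langle\sigma_0\rangle$ of finite order $s$ centralises $O^{p'}(\GG^{\sigma_0^{m/s}})$, which is larger than $R$.

So $|C|$ has no bounded prime divisors. This has three consequences. First, $C$ is definable in $(T,A)$ without parameters: it is either $C_A(R)$ or the set of $|A:C|$-th powers in $A$. Second, $C\leq A_0$. Third, $C\cap\GG^\sigma$ lies in $R$, hence in the bounded group $Z(R)$, and so it is trivial. In particular $C$ embeds in $\Aut(E)$ and is central in $A_0$.

In the finite groups choose a subgroup $\Psi\leq C$ of prime order, and let $K$ be its fixed field. By Galois descent, $E^d$ has a basis fixed by $\Psi$. Since $A_0$ centralises $\Psi$, in this basis we have $A_0\leq\GL_d(K)\rtimes\Phi$, where $\Phi$ now denotes the image of $A_0$ in $\Aut(E)$.

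We can therefore find parameters in $G$ defining objects $E$, $K$, $\Phi$, $\Psi$, $A_0$ and a matrix $b$ with the following first-order properties.
\begin{itemize}
\item $R\leq A_0\leq A$ and $|A:A_0|\leq6$. The group $TA_0$ is embedded in $\GL_d(E)\rtimes\Phi$, with $T\leq\GL_d(E)$ and $A_0\leq\GL_d(K)\rtimes\Phi$.
\item Every element of $E$ is an entry of an element of $b^{-1}Tb$.
\item $\Psi$ is a nontrivial subgroup of $C$ which embeds in $\Phi$, and each of its nontrivial elements has fixed field $K$.
\end{itemize}
The group $\Psi$ is infinite, since $C$ is torsion-free.

Take $g\in T\setminus R$. By maximality $T=\langle R,g^A\rangle$. The orbit $g^A$ is a union of at most six $A_0$-orbits. Let $a$ list the entries of representatives of these orbits, together with the entries of $b$. All elements of $R$ and of $g^A$ have entries in $K(a^\Phi)$, and hence so do all elements of $b^{-1}Tb$. Thus $E=K(a^\Phi)$, contradicting Proposition~\ref{p:field}.
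\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fact~\ref{f:diam} gives (2)$\Rightarrow$(1). Each of (1) and (3) implies that $(G,X)$ is definably primitive, so the results above apply.

Assume (1). By Lemma~\ref{l:finite} there are finitely many factors. In the diagonal case, Proposition~\ref{p:diagonal} gives (a). In the product case, Propositions~\ref{p:product}, \ref{p:unbounded} and~\ref{p:necessary} give the product decomposition and one of the conditions (i), (ii), with $B_i=T_iA_i$. Under (3) the same conditions hold by assumption.

These conditions imply that $(G^*,X^*)$ is primitive. In case (a) this is Proposition~\ref{p:diagonal}. In case (i), Facts~\ref{f:standard}(2) and~\ref{f:diam} show that $R^*$ is a maximal $A^*$-invariant subgroup of $T^*$. In case (ii), Proposition~\ref{p:sufficient} shows the same. In both of these cases $R\neq1$, so Proposition~\ref{p:product}(3) applies.

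By Fact~\ref{f:diam}, each of (1) and (3) therefore implies (2). The same fact shows that almost all $(G_i,X_i)$ are primitive, as are almost all $(B_i,Y_i)$ in the product case. This completes the proof of (1)$\Rightarrow$(3).
\end{proof}

\begin{cor}\label{cor:main}
Let $(G,X)$ be a primitive pseudo-finite permutation group, in the language of permutation groups.
\begin{enumerate}
\item Its point stabilisers are infinite.
\item If it is non-affine and its theory does not have the strict order property, then it is supersimple of finite $SU$-rank. In particular the bounds of \cite{KR} apply to it.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In the non-affine case this is read off from Theorem~\ref{th:main}. Otherwise $G=V\rtimes H$ with $V$ a simple $\mathbb ZH$-module, and such a module is finite if $H$ is.

(2) If the $T_i$ had unbounded rank, centralisers of pairs would form arbitrarily long chains. So the rank is bounded. If $G/M$ were infinite, the normaliser of some factor would induce an infinite definable group $\Phi$ of automorphisms of $E$. By Step 1 of Lemma~\ref{l:products}, all internal subsets of $\Phi^*$ would then be uniformly definable. So $G/M$ is finite.

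Identify the factors with one another using elements of $H$. In the diagonal case, first identify the factors within a block using $L$. Then $G^*\leq B\,\mathrm{wr}\,\Sym_k$, where $B$ is a group of internal automorphisms of $T^*$ containing $T^*$ with finite index. The group $L^*$ is either a product of diagonals or $(R^*)^k$, and it has finite index in $H^*$. By Proposition~\ref{p:sufficient}, $(G^*,X^*)$ is definable in $(T^*,\Gamma)$ for a finite group $\Gamma$ of products of field and graph maps. Now apply Fact~\ref{f:model}(3).
\end{proof}

\section{The affine case}\label{sec:affine}

We prove Theorem~\ref{th:example} using a group of roots of unity with very few additive relations. The model theory follows the pattern for fields with a multiplicative group having the Mann property \cite{DG}. Such groups also underlie the stable pseudo-finite metabelian groups of Chapuis, Simonetta, Khelif and Zilber described in \cite{MT}. Here we work in positive characteristic, where the ring generated by a group of roots of unity is already a field.

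By a theorem of Heath-Brown \cite{HB}, some $p\in\{2,3,5\}$ is a primitive root modulo infinitely many primes. Fix such a $p$. We shall choose primes $\ell_1<\ell_2<\cdots$ of this kind with $\ell_j\geq2^j$. Let $\mu_j\leq\overline{\FF}_p^\times$ be the subgroup of order $\ell_1\cdots\ell_j$, and put
$$F_j=\FF_p(\mu_j),\qquad\mu=\bigcup_j\mu_j,\qquad F=\bigcup_jF_j.$$

\begin{lem}\label{l:mann}
The primes can be chosen so that the following holds. Suppose that $\sum_{s\leq n}c_sh_s=0$, where $c_s\in F_j$, $h_s\in\mu$ and $n\leq j$. Then for each coset of $\mu_j$, the terms with $h_s$ in that coset sum to zero.
\end{lem}

\begin{proof}
We choose $\ell=\ell_j$ so that any $j$ distinct $\ell$-th roots of unity are linearly independent over $F_{j-1}$. Let $f=[F_{j-1}:\FF_p]$. Every primitive $\ell$-th root of unity has degree at least $(\ell-1)/f$ over $F_{j-1}$.

Suppose that distinct powers $\zeta^{a_1},\dots,\zeta^{a_j}$ of such a root are dependent, and put $Q=\lfloor(\ell-1)^{1/j}\rfloor$. By Dirichlet's approximation theorem there is $0<t<\ell$ such that each $ta_s$ is congruent modulo $\ell$ to an integer of absolute value at most $\ell/Q$. The $\ell$-th root of unity $\xi$ with $\xi^t=\zeta$ then has degree at most $2\ell/Q$ over $F_{j-1}$. This is impossible for large $\ell$, so the choice can be made.

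Now take a relation as in the statement, with all $h_s\in\mu_{j'}$ for some $j'>j$. By the choice of $\ell_{j'}$, the terms in each coset of $\mu_{j'-1}$ sum to zero. Translate each of these sums into $\mu_{j'-1}$ and use induction on $j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $G=F^+\rtimes\mu$ act on $X=F$. Since $F=\FF_p[\mu]$, a $\mu$-invariant subgroup of $F^+$ is an ideal of the field $F$. So $(G,X)$ is primitive. It is bi-interpretable, with a parameter, with the two-sorted structure $(F^+,\mu)$ consisting of the two groups and the action. We study the latter, with constants for the elements of $\mu$.

\emph{The theory.} By Lemma~\ref{l:mann}, whether $h_1+\cdots+h_n=0$ depends only on which quotients $h_s/h_{s'}$ are equal to which elements of $\mu_n$. So this relation is expressed by a quantifier-free formula $\rho_n(h_1,\dots,h_n)$ in the group $\mu$. The same formula works in $\mu_j$ for $j\geq n$. Let $\Sigma$ be the following theory of pairs $(V,H)$.
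\begin{enumerate}
\item $H$ is elementarily equivalent to $\mu$, with constants, and acts linearly on the $\FF_p$-vector space $V$.
\item A sum $h_1+\cdots+h_n$ acts as zero if $\rho_n(h_1,\dots,h_n)$ holds, and acts bijectively otherwise.
\item For all $n$ and all $v_1,\dots,v_n\in V$, some vector is not of the form $\sum_s a_sb_s^{-1}v_s$, where $a_s$ and $b_s\neq0$ are sums of at most $n$ elements of $H$.
\end{enumerate}
In a model of $\Sigma$, the ring of endomorphisms generated by $H$ is a domain, and $V$ is a vector space over its fraction field $Q(H)$. This field depends only on $H$ with its constants. In a special model of cardinality $\lambda$, axiom (3) gives $\dim_{Q(H)}V=\lambda$. Two special models of the same cardinality have isomorphic groups $H$, and so they are isomorphic. Hence $\Sigma$ is complete.

\emph{Pseudo-finiteness.} Consider a nonprincipal ultraproduct of the structures $(F_j^+,\mu_j)$. The ultraproduct of the $\mu_j$ has the same Szmielew invariants as $\mu$, and $\mu$ is its torsion subgroup, which is pure. So the inclusion of $\mu$ is elementary, and (1) holds. Axiom (2) is clear. Since $|F_j|\geq p^{\ell_j-1}$ and $|\mu_j|\leq\ell_j^{\,j}$, we have $\log|F_j|/\log|\mu_j|\to\infty$. This gives (3) by counting.

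The structure $(F^+,\mu)$ satisfies (1) and (2). Every element of $F$ is a finite sum of elements of $\mu$. So for (3) it is enough to find, for each $N$, an element of $F$ which is not a quotient of two sums of at most $N$ elements of $\mu$. By counting, for large $j\geq2N$ there is $v\in F_j$ which is not such a quotient with terms in $\mu_j$. Suppose that $bv=a$, where $a$ and $b\neq0$ are such sums with terms in $\mu$. By Lemma~\ref{l:mann} this equation holds separately on each coset of $\mu_j$. Choose a coset on which the part of $b$ is nonzero, and translate it to $\mu_j$. This contradicts the choice of $v$.

Thus $(F^+,\mu)\models\Sigma$. So $(G,X)$ is elementarily equivalent to an ultraproduct of the finite primitive groups $(F_j^+\rtimes\mu_j,F_j)$.

\emph{Saturated models.} In an $\omega$-saturated model, (3) shows that the additive group generated by the orbit of a nonzero vector is a proper subgroup of $V$. So the corresponding permutation group is imprimitive.

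\emph{Rank.} Let $(V_0,H_0)$ be a small elementary substructure of a monster model $(V,H)$. A $Q(H_0)$-basis of $V_0$ remains independent over $Q(H)$. Hence every automorphism of the group $H$ over $H_0$ extends to an automorphism of $(V,H)$ over $(V_0,H_0)$. The group $\mu$ has $U$-rank $1$, because its positive primitive definable subgroups are finite or of finite index. So the sort $H$ has $U$-rank $1$.

A vector in the $Q(H)$-span of $V_0$ is definable over $V_0$ and finitely many elements of $H$, so it has finite $U$-rank. All other vectors have the same type over $(V_0,H_0)$. It follows that $\Sigma$ is superstable and $U(V)\leq\omega$. If $U(V)$ were finite, then \cite[Theorem 3.5]{KR} would make every model primitive, since the point stabilisers are infinite. Therefore $U(V)=\omega$.
\end{proof}

In this example the module is one-dimensional over a field. Bounded diameter fails only because the scalars do not generate that field additively in boundedly many steps. We do not know whether affine groups can depart from the description in \cite{LMT} in any other way.

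\begin{quest}\label{q:affine}
Is every primitive pseudo-finite permutation group of affine type elementarily equivalent to an ultraproduct of finite groups of $t$-bounded classical type, in the sense of \cite{LMT}, for some fixed $t$?
\end{quest}

\end{document}
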